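\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ue}{\underline{e}}
\newcommand{\he}{\overline{e}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\eout}{e_{\mathrm{out}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\Large Reversed loop-contracting walks and\\
the trees of the minimal spanning arborescence
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\paragraph{Abstract} The oriented edges of $\Z^d$ are given independent exponential weights, and we study the wired minimal spanning arborescence, which is the directed analogue of the minimal spanning forest. We prove that each of its trees has one end when $d\geq 3$, and that there are infinitely many trees when $d\geq 5$. The first statement holds on every transient unimodular graph of finite mean degree. Both rest on one inequality: as a quadratic form, the Green function of the loop-contracting random walk of~\cite{RS} is at most that of simple random walk. We obtain it by carrying over to this walk the cycle reversal used in~\cite{ST} for Dirichlet environments.\par}

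\section*{Introduction}

A random spanning forest of an infinite graph raises two basic questions: how many trees does it have, and how many ends does each tree have? Both are answered for the uniform spanning forest of $\Z^d$. It has a single tree if $d\leq4$ and infinitely many if $d\geq5$, and every tree has one end if $d\geq2$ (cf.~\cite{Pem,BLPS}). The minimal spanning forest is much harder to analyse. One-endedness is tied to the absence of percolation at criticality~\cite{LPS}, and the presence of many trees in high dimension is a long-standing prediction of C.~Newman and D.~Stein~\cite{NS}.

The directed version of the latter model, in which the two orientations of an edge carry independent weights, is the minimal spanning arborescence. Its study on infinite graphs was begun by G.~Ray and A.~Sen~\cite{RS}. For exponential weights they showed that its branches are produced by a \emph{loop-contracting random walk}, and they constructed the infinite volume limit on a class of trees. They also proved (Theorem~1.3 of~\cite{RS}) that, on an invariantly nonamenable unimodular graph of finite mean degree, there are infinitely many trees, all one-ended, provided the loop-contracting walk is transient. The later papers~\cite{BR,BFK} concern the complete graph. We know of no earlier result on the number of trees or of ends in $\Z^d$.

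Our main tool comes from random walks in Dirichlet environment. C.~Sabot~\cite{Sab} discovered that these environments are stable under time reversal when the weights have null divergence. C.~Sabot and L.~Tournier~\cite{ST} traced this to the fact that the annealed probability of a cycle is an explicit product, which is unchanged when the cycle is run backwards. Now if $\gamma$ is a Gamma variable of shape $\varepsilon$, then $-\varepsilon\log\gamma$ is asymptotically exponential as $\varepsilon\to0$. The loop-contracting walk can thus be thought of as a walk in a Dirichlet environment with vanishing parameters, and one may hope that cycle reversal survives in the limit.

We check directly that it does, and deduce that the Green function of the loop-contracting walk is dominated, as a quadratic form, by that of simple random walk (Proposition~\ref{prop:dom}). From this we prove that all trees are one-ended on every transient unimodular graph of finite mean degree, amenable or not (Theorem~\ref{thm:ends}). We also prove that there are infinitely many trees on $\Z^d$ for every $d\geq5$ (Theorem~\ref{thm:trees}).

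Several other ideas are borrowed. Splitting a martingale into its even and odd parts under time reversal goes back to T.~Lyons and W.~Zheng~\cite{LZ}. Our inequality plays the role of an infrared bound~\cite{FSS}, and the passage from Green function estimates to disjoint trees follows~\cite{Pem,BLPS,BKPS}. The surgery that joins two two-ended trees is modelled on~\cite{Hut} (a perturbation argument is also used in~\cite{RS}), and the exclusion of a single such tree on~\cite{BLPS}. Part~(ii) of Proposition~\ref{prop:dom} was suggested by an identity of A.~Perrel and C.~Sabot~\cite{PS} for hitting probabilities in Dirichlet environment.

\section{Definitions and statement of the results}

Graphs $G=(V,E)$ are connected and locally finite. They may have multiple edges but no loops. Every unoriented edge is viewed as a pair $e,\check e$ of opposite oriented edges, and $E$ is the set of oriented edges. The edge $e$ goes from $\ue$ to $\he$. For $S\subset V$ we let
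$$\partial S=\{e\in E\mid \ue\in S,\ \he\notin S\}.$$
A function on vertices or on edges is extended to finite sets by summation, and $\ip{f}{f'}=\sum_x f(x)f'(x)$.

Under $\bP$, let $(w_e)_{e\in E}$ be independent exponential variables of mean~$1$. If $G$ is finite and has a root $\delta$, a \emph{spanning arborescence} is a choice of one edge out of each vertex $x\neq\delta$ that creates no oriented cycle. The one of least total weight is almost surely unique, and is called \emph{minimal}.

If $G$ is infinite, take finite sets $V_n\uparrow V$, and form $G_n$ by merging $V\setminus V_n$ into a root $\delta$. Suppose that the edge leaving any given vertex in the minimal arborescence of $G_n$ is eventually constant, and that its final value does not depend on $(V_n)$. The limit $\cF$ is then called the \emph{wired minimal spanning arborescence}. Its \emph{trees} are its connected components, orientations being ignored. The \emph{past} of $x$ is the set of vertices whose oriented path in $\cF$ goes through $x$. A tree has one end if and only if all its vertices have a finite past.

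\paragraph{Loop-contracting walk} Let $(\alpha_e)_{e\in E}$ be positive rates such that $\alpha_{\check e}=\alpha_e$. On infinite graphs we always take $\alpha\equiv1$. The state of the walk is a sequence $(S_1,\ldots,S_k)$ of disjoint finite sets of vertices, and $S_k$ is called its \emph{head}. Under $P_x$ the initial state is $(\{x\})$. Each edge $e\in\partial S_k$ is used at rate $\alpha_e$, with the following effect:
\begin{itemize}
\item if $\he$ belongs to none of the sets, then $\{\he\}$ is appended to the sequence;
\item if $\he\in S_j$, then $S_j,\ldots,S_k$ are replaced by their union.
\end{itemize}
On a finite rooted graph the walk stops as soon as $\he=\delta$, which takes at most $2|V|$ moves.

Let $\ell(y)$ be the total time during which $y$ belongs to the head. The \emph{Green function} of the walk is
$$K(x,y)=E_x[\ell(y)].$$
We compare it with $g(x,y)$, the mean time spent at $y$ by the ordinary Markov chain that starts at $x$ and jumps along $e$ at rate $\alpha_e$. On a finite rooted graph this chain is killed at $\delta$, so that $g$ is the inverse of the operator
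$$L\varphi(x)=\sum_{e:\,\ue=x}\alpha_e\big(\varphi(x)-\varphi(\he)\big),\qquad x\neq\delta,\quad\varphi(\delta)=0.$$

\begin{prop}\label{prop:dom}
Let $G$ be finite, with root $\delta$.
\begin{enumerate}
\item[(i)] The kernel $K$ is symmetric and, for every $f:V\setminus\{\delta\}\to\mathbb{R}$,
$$0\leq\ip{f}{Kf}\leq\ip{f}{gf}.$$
\item[(ii)] Under $P_x$, the variable $\ell(x)$ has a nonincreasing density on $(0,\infty)$.
\end{enumerate}
\end{prop}

This is proved by cycle reversal in Section~\ref{sec:rev}.

\paragraph{Ends and number of trees} A graph is \emph{transient} if simple random walk on it is transient. A random rooted graph $(G,o)$ is \emph{unimodular} if it satisfies the mass transport principle: for any isomorphism-invariant rule by which vertices send nonnegative mass to one another, the root sends and receives the same mass on average (cf.~\cite{AL}). Cayley graphs are examples.

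\begin{thm}\label{thm:ends}
Let $(G,o)$ be a unimodular random rooted graph which is almost surely transient, and whose root has finite mean degree. Almost surely, $\cF$ is well defined and each of its trees has one end.
\end{thm}

Denote by $\cF_x$ the tree of $x$, and by $N(x,y)$ the least number of edges outside $\cF$ on an unoriented path from $x$ to $y$.

\begin{thm}\label{thm:trees}
Let $G$ be an infinite unimodular transitive graph such that $\sum_z g(o,z)^2<\infty$. Then $\cF$ has infinitely many trees almost surely. If $G=\Z^d$ with $d\geq5$, then moreover
$$\bE\big|\cF_0\cap[-R,R]^d\big|\leq C_d\,R^4\qquad\text{for all integers }R\geq1,$$
and $\bP(N(0,x)\leq k)\to0$ as $|x|\to\infty$ whenever $d>4(k+1)$.
\end{thm}

On $\Z^d$ with $d\geq3$ we have $g(0,z)\leq C(1+|z|)^{2-d}$. The two theorems therefore give:

\begin{cor}
On $\Z^d$, almost surely:
\begin{enumerate}
\item if $d\geq3$, every tree of $\cF$ has one end;
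\item if $d\geq5$, $\cF$ has infinitely many trees, and $\sup_{x,y}N(x,y)\geq\lfloor (d-1)/4\rfloor$.
\end{enumerate}
\end{cor}

\paragraph{Remark} On transitive graphs, the condition $\sum_z g(o,z)^2<\infty$ is exactly the one under which the wired uniform spanning forest is disconnected~\cite{BLPS}. For that forest on $\Z^d$, the supremum of $N$ equals $\lfloor (d-1)/4\rfloor$, cf.~\cite{BKPS}.

We expect the threshold $d\geq5$ to be sharp, in the sense that $\cF$ should be a single tree for $d=3,4$. This is not proved here, and the recurrent lattice $\Z^2$ is not covered by our theorems. The exponential law is essential to the proofs. Unlike the minimal spanning tree, the arborescence has a distribution that depends on the law of the weights~\cite{RS}.

\section{Reversed chains. Proof of Proposition~\ref{prop:dom}}\label{sec:rev}

We first let the walk remember how its sets were formed. A \emph{nest} and its \emph{support} are defined recursively.
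\begin{itemize}
\item A vertex $x\neq\delta$ is a nest, with support $\{x\}$.
\item Let $k\geq2$, let $N_1,\ldots,N_k$ be nests with disjoint supports $S_1,\ldots,S_k$, and let $e_i$ be an edge from $S_i$ to $S_{i+1}$, where $S_{k+1}=S_1$. Then the cycle $(N_1,e_1,\ldots,N_k,e_k)$, taken up to rotation, is a nest with support $S_1\cup\cdots\cup S_k$. Its \emph{children} are $N_1,\ldots,N_k$.
\end{itemize}
The \emph{subnests} of a nest are itself, its children, their children, and so on.

A \emph{chain} is a sequence $c=(N_1,e_1,\ldots,e_{k-1},N_k)$ of the same kind, with $k\geq1$ and without the closing edge. We call $e_1,\ldots,e_{k-1}$ its \emph{links}, and we write $c:x\to y$ if $x\in S_1$ and $y\in S_k$. Let $\cT(c)$ be the family of supports of all the subnests of $N_1,\ldots,N_k$. The \emph{edges} of $c$ are its links together with the edges of all the cycles that it contains, at any depth.

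The walk becomes a process on chains in the obvious way: a move either appends a link and a vertex, or closes a cycle. The next lemma holds on infinite graphs too.

\begin{lem}\label{lem:unique}
Let $c$ be a chain whose first support contains $x$. Exactly one sequence of moves leads from $x$ to $c$. Along it, each set of $\cT(c)$ is the head once, each edge of $c$ is used once, and there are no other heads or edges.
\end{lem}

\begin{proof}
We use induction on $|\cT(c)|$, the case of a single vertex being clear. If $k\geq2$ and $N_k$ is a vertex, the last move must have appended it. If $N_k$ is a cycle, the last move must have closed it. The walk entered $S_k$ at the endpoint of $e_{k-1}$ (at $x$ if $k=1$). The child of $N_k$ containing this vertex came first, so the closing edge is the edge of the cycle that points to this child. In both cases the previous state is a uniquely determined chain whose first support contains $x$, and which has one set and one edge less than $c$.
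\end{proof}

Let $\mathsf{H}_t$ be the head at time $t$, and $\zeta$ the time at which the walk stops. For $q:V\setminus\{\delta\}\to[0,\infty)$, set
$$K_q(x,y)=E_x\int_0^\zeta \mathbf{1}_{\{y\in\mathsf{H}_t\}}\exp\Big(-\int_0^t q(\mathsf{H}_s)\,ds\Big)\,dt,$$
so that $K_0=K$. By Lemma~\ref{lem:unique},
\begin{equation}\label{eq:chains}
K_q(x,y)=\sum_{c:x\to y}W_q(c),\qquad\text{where}\quad
W_q(c)=\frac{\prod_{e\text{ edge of }c}\alpha_e}{\prod_{T\in\cT(c)}\big(\alpha(\partial T)+q(T)\big)}.
\end{equation}
This product takes the place of the P\'olya urn formula of~\cite{ST}.

An \emph{excursion} consists of an edge $\ein$ out of $\delta$, followed by a walk started at the endpoint of $\ein$. Let $\nu$ be the finite measure on excursions under which $\ein$ has mass $\alpha_{\ein}$ and the walk then has its usual law. An excursion is described by $\ein$, by the last chain $c$, by the edge $\eout$ that leads to $\delta$, and by the holding times $(t_T)_{T\in\cT(c)}$.

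Define the reversed chain $\check c$ by reversing the order of the sequence and of every cycle in it, and by replacing each edge with its opposite.

\begin{lem}[cycle reversal]\label{lem:rev}
We have $W_q(\check c)=W_q(c)$ for every chain $c$, and $K_q$ is symmetric. Moreover the involution
$$\big(\ein,\,c,\,\eout,\,(t_T)\big)\longmapsto\big(\check e_{\mathrm{out}},\,\check c,\,\check e_{\mathrm{in}},\,(t_T)\big)$$
preserves the measure $\nu$ and the function $\ell$.
\end{lem}

\begin{proof}
The numerator of $W_q$ is unchanged because $\alpha_{\check e}=\alpha_e$, and the denominator because $\cT(\check c)=\cT(c)$. Reversal maps the chains from $x$ to $y$ bijectively onto those from $y$ to $x$, so $K_q$ is symmetric by~\eqref{eq:chains}.

By Lemma~\ref{lem:unique}, the triple $(\ein,c,\eout)$ has $\nu$-mass $\alpha_{\ein}W_0(c)\,\alpha_{\eout}$. Given this triple, the $t_T$ are independent exponential variables of rates $\alpha(\partial T)$, and $\ell(y)=\sum_{T\ni y}t_T$. None of this is affected by reversal.
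\end{proof}

We next express $K$ as a second moment under $\nu$. Let $\kappa(x)$ be the total rate of the edges from $x$ to $\delta$. The walk stops at rate $\kappa(\mathsf{H}_t)$, and $\int_0^\zeta q(\mathsf{H}_s)\,ds=\ip{q}{\ell}$. Therefore
$$E_x\big[e^{-\ip{q}{\ell}}\big]=K_q\kappa(x)\qquad\text{and}\qquad E_x\big[1-e^{-\ip{q}{\ell}}\big]=K_q q(x).$$
In particular $K_q\kappa=1-K_q q$. Using the symmetry of $K_q$, we get
\begin{equation}\label{eq:laplace}
\nu\big[1-e^{-\ip{q}{\ell}}\big]=\ip{\kappa}{K_q q}=\ip{K_q\kappa}{q}=\ip{1}{q}-\ip{q}{K_q q}.
\end{equation}
Replace $q$ by $\varepsilon q$ and compare the terms of order $\varepsilon$ and $\varepsilon^2$. This gives
\begin{equation}\label{eq:moments}
\nu[\ell(x)]=1\quad(x\neq\delta),\qquad\qquad \nu\big[\ip{f}{\ell}^2\big]=2\ip{f}{Kf}.
\end{equation}
The second identity is obtained for $f\geq0$. It extends to all real $f$, since both sides are quadratic forms. In particular $\ip{f}{Kf}\geq0$.

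For the upper bound in (i), let $\varphi=gf$, with $\varphi(\delta)=0$, and let $\theta_e=\varphi(\ue)-\varphi(\he)$. Let $\Theta$ be the sum of $\theta_e$ over all the edges used by the excursion, $\ein$ and $\eout$ included. For $S\not\ni\delta$, the contributions of opposite edges inside $S$ cancel, so that
$$\sum_{e\in\partial S}\alpha_e\theta_e=\sum_{x\in S}L\varphi(x)=f(S).$$
Hence, given $\ein$, the variable $\Theta-\theta_{\ein}-\ip{f}{\ell}$ is the final value of a centred martingale. Its predictable quadratic variation is
$$\int_0^\zeta\sum_{e\in\partial\mathsf{H}_t}\alpha_e\theta_e^2\,dt\ \leq\sum_{e:\,\ue\neq\delta}\alpha_e\theta_e^2\,\ell(\ue).$$
By the first identity in~\eqref{eq:moments},
$$\nu\big[(\Theta-\ip{f}{\ell})^2\big]\leq\sum_{e:\,\ue=\delta}\alpha_e\theta_e^2+\sum_{e:\,\ue\neq\delta}\alpha_e\theta_e^2=2\ip{\varphi}{L\varphi}=2\ip{f}{gf}.$$
The involution of Lemma~\ref{lem:rev} changes the sign of $\Theta$ and fixes $\ell$, so $\nu[\Theta\ip{f}{\ell}]=0$. The left-hand side is therefore at least $\nu[\ip{f}{\ell}^2]=2\ip{f}{Kf}$. This proves (i).

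For (ii), take $q=v\mathbf{1}_{\{x\}}$ with $v>0$. Then $vK_q(x,x)=1-E_x[e^{-v\ell(x)}]$. After division by $v$, identity~\eqref{eq:laplace} becomes
$$\int_0^\infty e^{-vt}\,\nu(\ell(x)>t)\,dt=E_x\big[e^{-v\ell(x)}\big].$$
Under $P_x$, the variable $\ell(x)$ thus has density $t\mapsto\nu(\ell(x)>t)$, which is nonincreasing. Proposition~\ref{prop:dom} is proved.

\section{One-endedness. Proof of Theorem~\ref{thm:ends}}\label{sec:ends}

Until further notice, $G$ is a fixed transient graph. For $\lambda\geq0$, define $K_\lambda$ on $G$ by~\eqref{eq:chains} with $q\equiv\lambda$, so that $K_0=K$. Let $g_\lambda$ be the Green function of the ordinary chain killed at rate $\lambda$. Apply Proposition~\ref{prop:dom} to $G_n$, after joining each vertex to $\delta$ by an extra edge of rate $\lambda$ if $\lambda>0$. The two Green functions of this finite graph increase to $K_\lambda$ and $g_\lambda$ as $n\to\infty$. Hence, for finitely supported $f$,
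\begin{equation}\label{eq:dom}
0\leq\ip{f}{K_\lambda f}\leq\ip{f}{g_\lambda f}.
\end{equation}

\paragraph{Clusters} We recall in the language of nests how the walk is related to the weights (cf.~\cite{Edm,RS}). Almost surely the $w_e$ are linearly independent over $\Z$, so no ties occur below.

We define recursively which nests $N$ are \emph{realized}, together with their \emph{exit} $e_N$ and \emph{lifetime} $t_N$. Every vertex is realized. A cycle $(N_1,e_1,\ldots,N_k,e_k)$ is realized if each $N_i$ is realized and $e_i=e_{N_i}$. If $N$ is realized and has support $S$, the \emph{reduced weight} of $e\in\partial S$ is
$$w_e-\sum_{N'}t_{N'},$$
where $N'$ ranges over the proper subnests of $N$ whose support contains $\ue$. It is positive, by induction. We let $t_N$ be the least reduced weight on $\partial S$, and $e_N$ the edge that achieves it. Three facts follow from this definition.
\begin{enumerate}
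\item[(a)] Whether $N$ is realized, and the values of $e_N$ and $t_N$, depend only on the weights of the edges that start in $S$.
\item[(b)] If $N$ is realized, the exit of every proper subnest of $N$ ends in $S$.
\item[(c)] Given that $N$ is realized, and given the weights of all edges outside $\partial S$, the reduced weights on $\partial S$ are independent exponential variables of mean~$1$.
\end{enumerate}
For (c), note that the lifetimes of the proper subnests are functions of the weights of edges with both ends in $S$. The only constraint on an edge of $\partial S$ is that its reduced weight be positive, so lack of memory applies.

\begin{lem}\label{lem:laminar}
If the supports of two realized nests meet, then one of them is a subnest of the other.
\end{lem}

\begin{proof}
Take a counterexample $N,N'$ with the least total number of subnests. Neither is a vertex. By minimality, a child $N_i$ of $N$ that meets $N'$ is a proper subnest of $N'$. By (b), the next child $N_{i+1}$ then meets $N'$ as well. So every child of $N$ is a subnest of a child of $N'$, and the same holds with the roles exchanged. The children of $N$ and $N'$ therefore coincide. So do their exits, and $N=N'$, a contradiction.
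\end{proof}

We call the support $S$ of a realized nest a \emph{cluster}. By Lemma~\ref{lem:laminar} it determines the nest, and we write $e_S$ and $t_S$ for the exit and the lifetime.

The \emph{walk from $x$ driven by $w$} waits for a time $t_S$ when its head is $S$, and then uses $e_S$. By Lemma~\ref{lem:unique} and induction, it reaches a given chain starting from $x$ if and only if the nests of this chain are realized and each link is the exit of the nest before it. By (a) and (c), this walk has law $P_x$.

The minimal arborescence of $G_n$ is obtained as follows. The clusters that are maximal among those contained in $V_n$ partition $V_n$, and their exits form no cycle. Assign to each of them its exit. Whenever a cluster has been assigned an edge $e$, assign $e$ to its child containing $\ue$, and assign to every other child its own exit. The edges assigned to single vertices form a spanning arborescence that leaves each cluster in $V_n$ exactly once. To see that it is minimal, observe that
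$$w_e\geq\sum_{\text{clusters }S\subset V_n:\ e\in\partial S}t_S,$$
with equality when $e$ is the exit of such a cluster, and that every spanning arborescence leaves each of these clusters at least once.

The following preliminary step ensures that $\cF$ is well defined.

\begin{lem}\label{lem:blocks}
Almost surely, every vertex belongs to finitely many clusters.
\end{lem}

\begin{proof}
The clusters containing a vertex $o$ form an increasing sequence $S_0=\{o\},S_1,\ldots$ For the walk from $o$, they are the successive heads that contain $o$. Thus $A=\sum_i t_{S_i}$ equals $\ell(o)$, and $\bE[A]\leq g(o,o)<\infty$ by~\eqref{eq:dom}.

For a finite set $S$, start the walk from the state $(S)$. Let $A_S$ be the total time during which its head contains $S$, and let $r(S)$ be the probability that the head never contains $S$ after the first move. Define $A_{S,n}$ and $r_n(S)$ in the same way for the walk stopped on leaving $V_n\supset S$. Then $A_{S,n}\leq A_S$ and $r_n(S)\downarrow r(S)$. The first holding time is exponential of rate $|\partial S|$ and is independent of what follows. Hence, as $\varepsilon\to0$,
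$$\bP(A_{S,n}\leq\varepsilon)=\varepsilon\,|\partial S|\,r_n(S)+o(\varepsilon).$$
The left-hand side is concave in $\varepsilon$, by Proposition~\ref{prop:dom}(ii) applied to $G_n$ with $S$ merged into one vertex. It is therefore at most $\varepsilon|\partial S|r_n(S)$. Letting $n\to\infty$, we obtain
$$\bP(A_S\leq\varepsilon)\leq\varepsilon\,|\partial S|\,r(S)\qquad\text{for all }\varepsilon>0.$$

For $0\leq s<A$, let $Z_s$ be the cluster $S_i$ such that $\sum_{j<i}t_{S_j}\leq s<\sum_{j\leq i}t_{S_j}$. By the Markov property, given $Z_s=S$, the variable $A-s$ has the law of $A_S$. Since $A<\infty$,
\begin{align*}
\bE[\min(A,\varepsilon)]=\int_0^\infty\bP(s<A\leq s+\varepsilon)\,ds
&\leq\varepsilon\,\bE\sum_i t_{S_i}\,|\partial S_i|\,r(S_i)\\
&=\varepsilon\sum_{S\ni o}\bP(S\text{ is a cluster})\,r(S).
\end{align*}
The last sum is the probability that the sequence $(S_i)$ is finite. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ shows that it equals~$1$.
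\end{proof}

Call the maximal clusters \emph{blocks}. They partition $V$. As soon as $V_n$ contains a block, the edges assigned to its vertices no longer depend on $n$. So $\cF$ is well defined, and the oriented path from any vertex of a block leaves this block through its exit.

The \emph{successor} of a block is the block in which its exit ends. By maximality, the successor map has no cycle. Let $\mathcal{R}_x$ be the union of the block of $x$ and of all its iterated successors. Every finite initial part of this sequence of blocks is a chain reached by the walk from $x$, so $\mathcal{R}_x$ is the range of that walk. When the walk first visits $y$, its head remains $\{y\}$ for a mean time $1/\deg(y)$. Therefore
\begin{equation}\label{eq:hit}
\bP(y\in\mathcal{R}_x)\leq\deg(y)\,K(x,y).
\end{equation}

\paragraph{Infinite pasts} Now let $(G,o)$ be as in Theorem~\ref{thm:ends}. We use three standard facts from~\cite{AL}. Adding independent weights preserves unimodularity. An invariantly defined property that almost surely holds at the root almost surely holds at every vertex. Under the law biased by $\deg(o)$, the weighted graph seen from a simple random walk is stationary.

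Say that a block is \emph{deep} if it is an iterated successor of infinitely many blocks. A vertex with an infinite past lies in a deep block, so it is enough to show that there is none. The successor of a deep block is deep. Since a block has finitely many neighbours, a deep block also has at least one deep predecessor.

\smallskip
\emph{Step 1: no block has two deep predecessors.} Represent each block by the starting vertex of its exit. Let each deep block send mass~$1$ to its successor. The representative of a deep block sends mass~$1$ and receives mass at least~$1$, and other vertices send and receive nothing. By the mass transport principle, each deep block receives exactly~$1$. The deep blocks thus form disjoint doubly infinite sequences, which we call \emph{lines}.

\smallskip
\emph{Step 2: there is at most one line.} Fix a graph $G$ for which the conclusion of Step~1 holds almost surely, and suppose that there are several lines with positive probability. A shortest sequence of adjacent blocks joining two different lines consists of distinct blocks $B_0,\ldots,B_k$, with $k\geq1$, such that $B_0$ and $B_k$ lie on different lines and the others lie on none. By countability, we may fix these sets, their nests and their exits $e_i$, in such a way that this event still has positive probability. For $i<k$, fix also an edge $f_i$ from $B_i$ to $B_{i+1}$.

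For each $i<k$, modify $w_{e_i}$ and $w_{f_i}$ so as to exchange their reduced weights relative to $B_i$. By (a) and (c), this transformation maps the event that the fixed nests are realized to itself, and it preserves $\bP$ on this event. After the transformation, all the former blocks are still clusters. Their exits are unchanged, except that $B_i$ now has exit $f_i$ for $i<k$.

These exits form no cycle. Indeed, a cycle would have to use some $f_i$, and from there one is led to $B_k$ and then to infinity along the line of $B_k$. By Lemma~\ref{lem:laminar} and (b), a cluster strictly containing a former block would be a finite union of former blocks whose exits all end inside it, and this would produce a cycle. The blocks are therefore the same as before.

But $B_k$ now has two deep predecessors. One is its predecessor on its own line. The other is $B_{k-1}$, which is fed by the backward half of the line of $B_0$. As this has positive probability, it contradicts Step~1.

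\smallskip
\emph{Step 3: there is no line.} By Step~2, if $x$ and $y$ both lie in deep blocks, then $y\in\mathcal{R}_x$ or $x\in\mathcal{R}_y$. Bias the law by $\deg(o)$, and let $(X_n)$ be a discrete time simple random walk from $o$, independent of the weights given $G$. Fix $M$, and call $x$ \emph{good} if $\deg(x)\leq M$ and $g(x,x)\leq M$. Let $\rho$ be the probability that $o$ is good and lies in a deep block.

For integers $k,m\geq1$, let $J$ be the set of $j\in\{0,\ldots,k-1\}$ such that $X_{jm}$ is good, and let $f=\sum_{j\in J}\mathbf{1}_{\{X_{jm}\}}$. Let $Y$ be the number of $j\in J$ such that $X_{jm}$ lies in a deep block. By stationarity, $\bE[Y]=k\rho$. By~\eqref{eq:hit} and~\eqref{eq:dom},
$$k^2\rho^2\leq\bE[Y^2]\leq 2M\,\bE\ip{f}{Kf}\leq2M\,\bE\sum_{i,j\in J}g(X_{im},X_{jm}).$$
Every term of the last sum is at most $M$, because $g(x,y)\leq g(x,x)$. By transience,
$$\bE[g(X_m,o)\mid G,o]=\frac{1}{\deg(o)}\sum_{n\geq m}\bP(X_n=o\mid G,o)\longrightarrow0\qquad(m\to\infty).$$
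By stationarity, the terms with $i\neq j$ therefore tend to $0$ in probability, and we are left with $k^2\rho^2\leq2M^2k$. As $k$ is arbitrary, $\rho=0$. As $M$ is arbitrary, almost surely the root lies in no deep block, and hence no vertex does. Theorem~\ref{thm:ends} is proved.

\section{Infinitely many trees. Proof of Theorem~\ref{thm:trees}}

Let $G$ be as in Theorem~\ref{thm:trees}, and let $D$ be its degree. It is transient, so the previous section applies. Two vertices $u,v$ are in the same tree if and only if $\mathcal{R}_u\cap\mathcal{R}_v\neq\emptyset$. We write $K^m$ for the $m$-th matrix power of $K$.

\begin{lem}\label{lem:trees}
For any vertices $u_0,v_0,\ldots,u_j,v_j$,
$$\bP\big(\cF_{u_i}=\cF_{v_i}\text{ for all $i$, and these $j+1$ trees are distinct}\big)\leq\prod_{i=0}^{j}D^2K^2(u_i,v_i).$$
\end{lem}

\begin{proof}
Run the walks driven by $w$ from finitely many vertices, and let $\mathcal{R}$ be the union of their ranges. Given these walks, the weights of the edges starting outside $\mathcal{R}$ are still independent exponential variables. After finitely many moves this follows from (a), and it passes to the limit by martingale convergence. Resampling the weights of the edges starting in $\mathcal{R}$ therefore gives a copy $w'$ of $w$ that is independent of these walks. Any further walk is the same for $w$ and for $w'$ up to its first visit to $\mathcal{R}$.

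Taking $\mathcal{R}=\mathcal{R}_u$ and using~\eqref{eq:hit}, we get
$$\bP(\cF_u=\cF_v)\leq\sum_z\bP(z\in\mathcal{R}_u)\,\bP(z\in\mathcal{R}_v)\leq D^2K^2(u,v).$$
Next let $\mathcal{R}$ be the union of the ranges from $u_0,v_0,\ldots,u_{i-1},v_{i-1}$. If the walks from $u_i$ and $v_i$ meet each other and avoid $\mathcal{R}$, then they also meet for $w'$. Given the earlier walks, this event has probability at most $\bP(\cF_{u_i}=\cF_{v_i})$. The lemma follows by induction.
\end{proof}

For $\lambda>0$, inequality~\eqref{eq:dom} shows that $0\leq K_\lambda\leq g_\lambda\leq1/\lambda$ as operators on $\ell^2(V)$. These operators commute with the automorphisms of $G$. On the algebra of bounded operators with this property, $\tau(A)=A(o,o)$ satisfies $\tau(AB)=\tau(BA)$, by the mass transport principle. In particular $\tau(AB)=\tau(A^{1/2}BA^{1/2})\geq0$ when $A$ and $B$ are positive. Hence
$$\tau(g_\lambda^2)-\tau(K_\lambda^2)=\tau\big((g_\lambda-K_\lambda)(g_\lambda+K_\lambda)\big)\geq0.$$
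Letting $\lambda\downarrow0$, monotone convergence gives
\begin{equation}\label{eq:bubble}
\sum_z K(o,z)^2\leq\sum_z g(o,z)^2<\infty.
\end{equation}

Split the sum $K^2(u,v)=\sum_z K(u,z)K(v,z)$ according to whether $z$ is closer to $u$ or to $v$. The Cauchy--Schwarz inequality, transitivity and~\eqref{eq:bubble} then show that $K^2(u,v)\to0$ as the distance between $u$ and $v$ tends to infinity. By Lemma~\ref{lem:trees} with $j=0$, any given number of vertices, chosen far enough apart, lie in distinct trees with probability as close to $1$ as we wish. So $\cF$ has infinitely many trees almost surely.

Finally let $G=\Z^d$ with $d\geq5$. All the kernels are now convolutions, and their Fourier transforms on $[-\pi,\pi]^d$ satisfy $0\leq\widehat{K}_\lambda\leq\widehat{g}_\lambda\leq\widehat{g}$. By~\eqref{eq:bubble}, $\widehat{K}_\lambda\to\widehat{K}$ in $L^2$ as $\lambda\downarrow0$. Thus, almost everywhere,
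\begin{equation}\label{eq:IR}
0\leq\widehat{K}(\xi)\leq\widehat{g}(\xi)=\Big(2\sum_{i=1}^d(1-\cos\xi_i)\Big)^{-1}\leq\frac{C}{|\xi|^2}.
\end{equation}

Let $B=[-R,R]^d\cap\Z^d$. For $x\in B$ we have $|B\cap(B+x)|\geq R^d$. By Lemma~\ref{lem:trees} and~\eqref{eq:IR},
$$\bE|\cF_0\cap B|\leq D^2\sum_{x\in B}K^2(0,x)\leq D^2R^{-d}\,\|K\mathbf{1}_B\|_2^2\leq D^2R^{-d}\,\|g\mathbf{1}_B\|_2^2.$$
Since $g\mathbf{1}_B(z)\leq CR^2(1+|z|/R)^{2-d}$ and $d\geq5$, the right-hand side is at most $C_dR^4$.

For the last assertion, note that if $2m<d$ then
$$K^m(0,x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\widehat{K}(\xi)^m\,e^{i\xi\cdot x}\,d\xi.$$
This formula holds for $K_\lambda$. It passes to the limit by monotone convergence on the left, and by domination by $C|\xi|^{-2m}$ on the right. The Riemann--Lebesgue lemma then gives $K^m(0,x)\to0$ as $|x|\to\infty$.

If $N(0,x)=j$, there are $j+1$ distinct trees, and vertices $u_i,v_i$ in the $i$-th of them, such that $u_0=0$, $v_j=x$, and $u_{i+1}$ is a neighbour of $v_i$. Summing the bound of Lemma~\ref{lem:trees} over these vertices, we obtain
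$$\bP(N(0,x)=j)\leq C_{d,j}\sum_{\|z\|_1\leq j}K^{2j+2}(0,x+z).$$
If $j\leq k$ and $d>4(k+1)$, this tends to $0$ as $|x|\to\infty$. Theorem~\ref{thm:trees} is proved.

\end{document}
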